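# Singularities of every order in heterogeneous $k$-core percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In heterogeneous $k$-core percolation each node of a damaged network has its own threshold for survival. A ternary mixture of thresholds is known to display an $A_4$ singularity, with order parameter exponent $\beta=1/4$. We show that on Erdős–Rényi graphs the highest singularity available to $m$ thresholds $k\ge2$ is exactly $A_{m+1}$, with $\beta=1/(m+1)$, for every $m\ge2$. When the threshold $k=1$ is allowed, three types of nodes can produce an $A_5$ singularity, and we find all such mixtures in closed form. We also obtain an $A_{2m-1}$ singularity with $m$ thresholds on a Bethe lattice, and singularities of any prescribed order on a wide class of random networks.

## 1 Introduction

Percolation describes how the connectivity of a system responds to the random loss of its parts [1]. In $k$-core percolation a node survives only if at least $k$ of its neighbours do, so that one failure can trigger many others [2, 3]. When a fraction $1-p$ of the nodes is removed, the size $M$ of the surviving core may vanish continuously or with a jump.

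In heterogeneous $k$-core (HKC) percolation the threshold varies from node to node [4, 5], and binary mixtures already display critical and tricritical points [5–7]. The same equations govern facilitated spin models of glasses [8]. Their bifurcations are named as in mode-coupling theory [9]: an $A_\ell$ singularity is an $\ell$-fold root of the self-consistency equation, and it has exponent $\beta=1/\ell$.

Cellai and Gleeson located an $A_4$ singularity in the mixture $\mathbf k=(3,5,8)$ on Erdős–Rényi graphs [10]. Sellitto found one in a ternary spin mixture on a Bethe lattice [11]. Parisi and Sellitto found one in binary mixtures at large connectivity, where a threshold can be treated as a continuous parameter [12]. These last two papers also describe the formal hierarchy of $A_\ell$ singularities. For general mixtures, Chae, Yook and Kim proposed a complete list of transitions, comprising continuous ones with $\beta=2/n$, hybrid ones with $\beta=1/2$ or $1/4$, and multiple transitions [13].

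We know of no threshold mixture shown to have a singularity beyond $A_4$ at non-zero core size. Counting parameters does not settle the question. The fractions of the node types must be positive, and the multiple root must be the largest root. Moreover, integer thresholds may satisfy more equations than expected.

The purpose of this paper is to determine which singularities occur. Our main results, for Erdős–Rényi graphs, are the following.

- For every $m\ge2$, infinitely many mixtures of $m$ thresholds $k\ge2$ have an $A_{m+1}$ singularity, and none has a higher one.
- The ternary mixtures with an $A_5$ singularity are exactly $\mathbf k=(1,\,j^2+2,\,(j+1)^2+2)$, $j\ge1$. No ternary mixture has a higher one.

The method is to identify singularities with quadrature rules for the Poisson distribution. The extremal argument of Section 5 is adapted from the Markov–Krein theory of moment problems and its discrete version [14, 15].

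Section 2 sets up the formalism and proves the upper bound. Section 3 gives a criterion for a critical point in binary mixtures, and Section 4 treats ternary mixtures. In Section 5 we construct the singularities of every order, in Section 6 we consider other networks, and Section 7 concludes.

## 2 Formalism

We consider the infinite configuration model with degree distribution $P(q)$. Each node independently has threshold $k$ with probability $r_k$, and a mixture is $m$-ary if exactly $m$ of the $r_k$ are positive. As in [5, 10], the probability $Z$ that an edge leads to the root of a $(k_i-1)$-ary subtree is the largest solution in $[0,1]$ of

$$Z=pG(Z),\qquad G(Z)=\sum_k r_k\sum_q\frac{qP(q)}{\langle q\rangle}\sum_{l=k-1}^{q-1}\binom{q-1}{l}Z^l(1-Z)^{q-1-l}. \tag{1}$$

The size of the HKC is

$$M=p\sum_k r_k\sum_q P(q)\sum_{l=k}^{q}\binom ql Z^l(1-Z)^{q-l}. \tag{2}$$

All our results are statements about these equations.

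Following [11, 12], a mixture has an $A_\ell$ singularity ($\ell\ge2$) if, for some positive fractions and some $p_*<1$, the largest root $Z_*$ of $p_*G(Z)-Z$ is positive and has multiplicity exactly $\ell$. Since $p_*G(1)<1$, we then have $Z/G(Z)>p_*$ on $(Z_*,1]$. Hence $p-p_*\simeq C(Z-Z_*)^\ell$ with $C>0$ as $p\to p_*^+$. As $\partial_ZM>0$, it follows that

$$M(p)-M(p_*)\sim(p-p_*)^{1/\ell}. \tag{3}$$

If $r_1>0$, the HKC also contains finite clusters, but the size $S$ of its giant cluster has the same exponent. To see this, let $\Psi(V,Z)$ be $pG(Z)$ with each $Z^l$ replaced by $V^l$. The equations of [5] say that $M-S$ is given by (2) with the same replacement, where $V$ is the smallest non-negative root of $V=\Psi(V,Z)$.

At a singularity, $V=Z$ is a root at which $\partial_V\Psi=1-\partial_Z\Psi>1$. By convexity in $V$, the smallest root is below $Z$ and has $\partial_V\Psi<1$. It is therefore smooth in $(p,Z)$ and non-increasing in $Z$. The same is then true of $M-S$, so $\partial_ZS\ge\partial_ZM>0$ and (3) holds for $S$.

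**Erdős–Rényi graphs.** Until Section 6, $P(q)$ is Poisson with mean $z_1$. We label a threshold $k\ge2$ by its *index* $a=k-2$, and put

$$y=z_1Z,\qquad \sigma=pz_1r_1,\qquad \rho_a=pz_1r_{a+2},\qquad \pi_a(y)=e^{-y}\frac{y^a}{a!},\qquad T_a=\sum_{n>a}\pi_n .$$

Then $T_a'=\pi_a$, and (1) becomes $h(y)=0$, where

$$h(y)=\sigma+\sum_a\rho_aT_a(y)-y. \tag{4}$$

Any finite collection of non-negative coefficients, with sum $z_*>0$, is realised on every graph with $z_1>z_*$ by taking $p=z_*/z_1$. All zeros of $h$ lie in $[0,z_*]$. Our existence statements therefore hold for all sufficiently large $z_1$, and our impossibility statements hold for all $z_1$.

To count zeros we write

$$h'(y)=e^{-y}\sum_{a\ge0}(\rho_a-1)\frac{y^a}{a!}. \tag{5}$$

By Descartes' rule for power series [16], the number of positive zeros of $h'$, with multiplicity, is at most the number of sign changes of the sequence $\rho_a-1$.

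Now fix $x>0$, define the weights $w_a=\rho_a\pi_a(x)$, and write $\langle\phi\rangle_x=\sum_n\phi(n)\pi_n(x)$. We have

$$h'(xt)=e^{x(1-t)}\Big[\sum_aw_at^a-\langle t^n\rangle_x\Big].$$

The derivatives of the bracket at $t=1$ are differences of factorial moments. So $h'$ has a zero of multiplicity at least $i$ at $x$ if and only if

$$\sum_aw_a\phi(a)=\langle\phi\rangle_x\quad\text{for all polynomials $\phi$ of degree less than $i$.} \tag{6}$$

In other words, the weights form a quadrature rule for the Poisson distribution. Moreover,

$$h(x)=\sigma+\sum_aw_aR_x(a)-x,\qquad R_x(a)=\frac{T_a(x)}{\pi_a(x)}=x\int_0^1t^ae^{x(1-t)}\,dt, \tag{7}$$

and $\langle R_x\rangle_x=\sum_aT_a(x)=x$. The integral shows that the $i$-th derivative of $R_x(a)$ with respect to $a$ has sign $(-1)^i$. Its divided differences therefore satisfy

$$(-1)^iR_x[b_0,\dots,b_i]>0. \tag{8}$$

For a set $K$ of $m$ indices, let $\omega_K(n)=\prod_{a\in K}(n-a)$ and $\Omega_K(x)=\langle\omega_K\rangle_x$. The latter is a monic polynomial of degree $m$ with integer coefficients. By Lagrange interpolation, the only weights on $K$ which satisfy (6) with $i=m$ are

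$$w_a(x)=\frac{\Omega_{K\setminus a}(x)}{\omega_K'(a)}. \tag{9}$$

We set

$$D_K(x)=\sum_{a\in K}w_a(x)R_x(a)-x. \tag{10}$$

Thus, for $\sigma=0$, the function $h$ has a zero of multiplicity at least $m+1$ at $x$ if and only if $w_a=w_a(x)$ and $D_K(x)=0$. This equivalence holds for coefficients $\rho_a$ of either sign. We draw two consequences.

**Result 1.** *For an $m$-ary mixture of thresholds $k\ge2$, every positive zero of $h$ has multiplicity at most $m+1$.*

Suppose that $x$ has multiplicity at least $m+2$. Then (6) applies to $\phi=\omega_K$ and gives $\Omega_K(x)=0$. So $x$ is an algebraic number, and by (9) so are the weights. The equation $h(x)=0$ reads

$$e^x\sum_{a\in K}w_a\frac{a!}{x^a}=x+\sum_{a\in K}w_a\frac{a!}{x^a}\sum_{n=0}^a\frac{x^n}{n!}.$$

The sum on the left is positive, so $e^x$ is algebraic. This contradicts the Hermite–Lindemann theorem, which states that $e^x$ is transcendental for every algebraic $x\ne0$ [17]. ∎

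**Result 2.** *If $x_*$ is the largest positive zero of $D_K$ and all $w_a(x_*)>0$, then $\sigma=0$ and $\rho_a=w_a(x_*)/\pi_a(x_*)$ give an $A_{m+1}$ singularity.*

By Result 1 the multiplicity is exactly $m+1$, so we only have to exclude a zero $y_0>x_*$ of $h$.

A non-trivial combination $U$ of the $T_a$, $a\in K$, has at most $m-1$ positive zeros, counted with multiplicity. This follows from Rolle's theorem and Descartes' rule, because $U(0)=0$ and $e^yU'$ has at most $m$ monomials. In particular, the Wronskian of the $T_a$ does not vanish on $(0,\infty)$. For each $x>0$ there is therefore a unique function

$$H_x(y)=\sum_{a\in K}c_a(x)T_a(y)-y$$

with a zero of multiplicity at least $m$ at $y=x$. The $c_a$ are smooth, and $H_{x_*}=h$.

If $h(y_0)=0$, then $H_x(y_0)$ vanishes both at $x=x_*$ and at $x=y_0$. Hence $U=\partial_xH_x|_{x=\xi}$ vanishes at $y_0$ for some $\xi\in(x_*,y_0)$. Differentiating $H_x^{(i)}(x)=0$ with respect to $x$ gives

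$$U^{(i)}(\xi)=-H_\xi^{(i+1)}(\xi),\qquad 0\le i\le m-1.$$

The right side is zero for $i\le m-2$. So $U$ has $m$ positive zeros and vanishes identically. The case $i=m-1$ now gives $H_\xi^{(m)}(\xi)=0$, whence $D_K(\xi)=0$. This contradicts the choice of $x_*$. ∎

The Wronskian above is also the Jacobian of $(h,h',\dots,h^{(m-1)})$ with respect to the $\rho_a$. So at any $A_{m+1}$ singularity of an $m$-ary mixture with $r_1=0$, varying $p$ and the fractions gives the full (versal) unfolding: a cusp for $m=2$, a swallowtail for $m=3$, a butterfly for $m=4$, and so on.

Finally, we shall use three identities, where $b\notin K$:

$$\Omega_{K\cup b}=(x-b)\Omega_K+x\Omega_K', \tag{11}$$

$$D_{K\cup b}=D_K+R_x[K\cup b]\,\Omega_K, \tag{12}$$

$$xD_K'=R_x[K]\,\Omega_K. \tag{13}$$

The first follows from $x\,\partial_x\pi_n=(n-x)\pi_n$. For the others, note that $D_K=\langle LR_x\rangle_x-x$, where $L$ denotes polynomial interpolation on $K$. Equation (12) is then Newton's interpolation formula. Since $x\,\partial_xR_x(n)=x+(x-n)R_x(n)$, we also have

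$$xD_K'=\langle nLR_x-L(nR_x)\rangle_x.$$

The polynomial being averaged has degree $m$, vanishes on $K$, and has leading coefficient $R_x[K]$. This proves (13).

## 3 Binary mixtures

It was observed in [7] that two thresholds $k\ge3$ give a critical point ($A_3$) when they are far enough apart. We now make this condition exact.

For indices $1\le a<c$ we have $\Omega_{ac}(x)=(x-a)(x-c)+x$, with roots

$$x_\pm=\tfrac12\Big[a+c-1\pm\sqrt{(a+c-1)^2-4ac}\,\Big]. \tag{14}$$

The roots are real if and only if $\sqrt c-\sqrt a\ge1$, and they then lie in $(a,c)$. This is also the interval on which the weights $w_a=(c-x)/(c-a)$ and $w_c=(x-a)/(c-a)$ are positive.

We call the pair *separated* if the roots are real and $D_{ac}(x_+)>0$, that is,

$$(c-x_+)R_{x_+}(a)+(x_+-a)R_{x_+}(c)>(c-a)\,x_+. \tag{15}$$

**Result 3.** *A binary mixture of thresholds $k\ge3$ has a critical point if and only if its indices are separated. If they are not, then $D_{ac}(x)<0$ for all $x>0$.*

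We have $D_{ac}(x)\to0$ as $x\to0$. By (8) and (13), $D_{ac}$ increases between real roots $x_-<x_+$ and decreases everywhere else. In particular, $D_{ac}(x_-)<0$ when the roots are real. The equality $D_{ac}(x_+)=0$ would give a fourfold zero of $h$, which Result 1 forbids. So $D_{ac}$ is negative everywhere if the pair is not separated.

For the single index $c$, equation (13) shows that $D_c$ decreases from zero on $(0,c)$. Therefore $D_{ac}(c)=D_c(c)<0$. For a separated pair, the largest zero of $D_{ac}$ thus lies in $(x_+,c)$, and Result 2 applies. ∎

For example, $\mathbf k=(3,k)$ has a critical point exactly when $k\ge7$. For $c\le4$ the polynomial $\Omega_{1c}$ never changes sign. For $c\ge5$ we have

$$D_{1c}(4)=\frac{(c-4)R_4(1)+3R_4(c)}{c-1}-4>0,$$

because $R_4(1)=(e^4-5)/4>12.39$ and $R_4(5)>\frac46+\frac{16}{42}+\frac{64}{336}>1.23$.

## 4 The $A_4$ and $A_5$ singularities

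Cellai and Gleeson explained their $A_4$ singularity by noting that $(3,8)$ has a critical point, while $(3,5)$ and $(5,8)$ do not [10]. We first show that this mechanism always works.

**Result 4.** *Let $3\le k_a<k_b<k_c$. The mixture $(k_a,k_b,k_c)$ can have an $A_4$ singularity only if $(k_a,k_c)$ has a critical point. It does have one if, in addition, neither $(k_a,k_b)$ nor $(k_b,k_c)$ has a critical point.*

Let $K=\{a,b,c\}$ be the indices. At a zero of $D_K$, equation (12) gives $\Omega_J=-D_J/R_x[K]$ for each pair $J\subset K$, with $R_x[K]>0$. By (9), the three weights are positive there if and only if

$$D_{ab}<0,\qquad D_{bc}<0,\qquad D_{ac}>0. \tag{16}$$

Together with Result 3, this proves the first statement.

Now let $a,c$ be separated, with roots $x_\pm$. By (12), $D_K(x_-)<0<D_K(x_+)$. We claim that

$$\Omega_K=(x-b)\Omega_{ac}+x\Omega_{ac}'>0\qquad\text{for } x>x_+.$$

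This is clear if $x\ge b$. If $x_+<x<b$, convexity gives $0<\Omega_{ac}<(x-a)\Omega_{ac}'$. The positivity of $\Omega_{ac}$ also gives $(b-x)(x-a)<(c-x)(x-a)<x$. Hence $(b-x)\Omega_{ac}<x\Omega_{ac}'$, as claimed.

By (13), $D_K$ increases beyond $x_+$, so its largest zero lies in $(x_-,x_+)$. At this zero $\Omega_{ac}<0$, and so $D_{ac}>0$. The other two inequalities in (16) follow from Result 3, and Result 2 applies. ∎

This covers $(3,5,8)$, and also the smaller mixtures $(3,4,7)$, $(3,5,7)$ and $(3,6,7)$. In each case the two inner pairs of indices have square roots differing by at most one.

A ternary mixture has three free parameters, whereas an $A_5$ singularity generically needs four. We now show that it occurs nevertheless if one of the thresholds is $1$.

**Result 5.** *A ternary mixture has an $A_5$ singularity if and only if*

$$\mathbf k=\big(1,\;j^2+2,\;(j+1)^2+2\big),\qquad j=1,2,\dots \tag{17}$$

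*No ternary mixture has a singularity of higher order.*

By Result 1, an order $\ell\ge5$ requires $r_1>0$. Let $b<c$ be the indices of the other two thresholds. By (5), $h'$ has at most four positive zeros, so $\ell\le5$.

For $\ell=5$, equation (6) must hold for all cubic polynomials. These are spanned by $1$, $n$, $\omega_{bc}$ and $(n-x)\omega_{bc}$. The first two fix the weights, and the last two give $\Omega_{bc}(x)=\Omega_{bc}'(x)=0$. The discriminant in (14) must therefore vanish, which means

$$(c-b)^2=2(b+c)-1.$$

So $c-b=2j+1$ is odd, and

$$b=j^2,\qquad c=(j+1)^2,\qquad x=j(j+1),\qquad w_b=\frac{j+1}{2j+1},\qquad w_c=\frac{j}{2j+1}. \tag{18}$$

The condition $x>0$ requires $j\ge1$.

Conversely, take the values (18), with $\rho_b=w_b/\pi_b(x)$ and $\rho_c=w_c/\pi_c(x)$. Then $h'$ has a fourfold zero at $x$, and hence no other positive zero. As $h'(0)=-1$, the function $h$ is strictly decreasing. The choice

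$$\sigma=-\int_0^xh'(y)\,dy=x-w_bR_x(b)-w_cR_x(c)$$

is therefore positive, and it makes $x$ the only zero of $h$, with multiplicity five. ∎

The first member of the family is $\mathbf k=(1,3,6)$. For every $z_1>13/2$, its $A_5$ singularity is at

$$r_1=1-\frac{5e^2}{39},\qquad r_3=\frac{2e^2}{39},\qquad r_6=\frac{e^2}{13},\qquad p_*=\frac{13}{2z_1},\qquad Z_*=\frac2{z_1}. \tag{19}$$

This can be checked directly. With these values,

$$h(y)=\frac{13}2-y-e^{2-y}\Big(\frac56+\frac{5y}6+\frac{y^2}4+\frac{y^3}{12}+\frac{y^4}{48}\Big),$$

so that $h(2)=0$ and

$$h'(2+t)=e^{-t}\Big(1+t+\frac{t^2}2+\frac{t^3}6+\frac{t^4}{48}\Big)-1.$$

Thus $h(2+t)=-t^5/240+O(t^6)$, and both the HKC and its giant cluster have $\beta=1/5$.

## 5 The $A_{m+1}$ singularity

We return to thresholds $k\ge2$ and show that the bound of Result 1 is always attained.

**Result 6.** *For every $m\ge2$, infinitely many $m$-ary mixtures of thresholds $k\ge2$ have an $A_{m+1}$ singularity.*

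We first find a quadrature rule with at most $m+1$ indices, arranged so that $h$ can have no further positive zero. We then move $x$ until one index drops out.

Fix any $x>0$, and consider all sequences $w_a\ge0$, $a=0,1,2,\dots$, such that

$$\sum_aw_aa^i=\langle n^i\rangle_x\quad(0\le i<m),\qquad\sum_aw_aR_x(a)=x. \tag{20}$$

The Poisson distribution is one of them. Among these sequences we choose one which minimises $\sum_aw_aa^m$.

A minimiser exists for the following reason. Since $0\le w_a\le1$, a minimising sequence has a pointwise convergent subsequence. Its $m$-th moments are bounded and $R_x$ is bounded, so the tails of the sums in (20) are uniformly small. The limit therefore satisfies (20), and it is a minimiser by Fatou's lemma.

We claim that there are no integers $0\le b_0<\dots<b_{m+1}$ such that the minimiser is positive at all of $b_{m+1},b_{m-1},b_{m-3},\dots$ Suppose that there are, and put

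$$\alpha=(-1)^mR_x[b_1,\dots,b_{m+1}],\qquad\gamma=(-1)^mR_x[b_0,\dots,b_m].$$

By (8), both numbers are positive and

$$\alpha-\gamma=(-1)^m(b_{m+1}-b_0)\,R_x[b_0,\dots,b_{m+1}]<0.$$

Define $u_0,\dots,u_{m+1}$ by requiring, for every function $\phi$,

$$\sum_iu_i\phi(b_i)=\alpha\,\phi[b_0,\dots,b_m]-\gamma\,\phi[b_1,\dots,b_{m+1}]. \tag{21}$$

The coefficients of a divided difference alternate in sign and end with a positive one, so $u_i$ has sign $(-1)^{m-i}$. It is negative only at $b_{m+1},b_{m-1},\dots$, where the minimiser is positive.

The right side of (21) vanishes for polynomials of degree less than $m$ and for $\phi=R_x$. For $\phi(n)=n^m$ it equals $\alpha-\gamma<0$. Adding a small positive multiple of $u_i$ to each $w_{b_i}$ thus preserves (20) and non-negativity, and lowers the $m$-th moment. This contradiction proves the claim.

Let $K_0$ be the support of the minimiser. There are two cases.

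- If $m+1=2\nu$, cover $K_0$ by pairs $\{a,a+1\}$, each starting at the smallest point not yet covered. The starting points differ by at least two. If there were $\nu+1$ of them, inserting one integer in each gap would contradict the claim. So $\nu$ pairs cover $K_0$.
- If $m+1=2\nu+1$, apply the same argument to $K_0\setminus\{0\}$, taking $b_0=0$. So $K_0$ is covered by $\nu$ pairs and the point $0$.

In both cases $|K_0|\le m+1$. Now consider any mixture with $\sigma=0$ and indices in $K_0$. Each pair accounts for at most two sign changes in (5), and the point $0$ for at most one. Since $h(0)=0$, Rolle's theorem gives

$$h\text{ has at most $m+1$ positive zeros, counted with multiplicity.} \tag{22}$$

If $|K_0|=m+1$, we keep $K_0$ fixed and increase $x$. Equations (20) form a square linear system for the weights on $K_0$. Its determinant is a Vandermonde determinant times $R_x[K_0]\neq0$, so the weights vary continuously. They have total $1$ and mean $x$, so they cannot all be positive when $x=\max K_0$. We stop at the first value of $x$ at which one of them vanishes. If $|K_0|\le m$, we leave $x$ unchanged.

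In either case we obtain a point $x_*$ and positive weights satisfying (20) on a set $K\subseteq K_0$ with $|K|\le m$. Put $\rho_a=w_a/\pi_a(x_*)$. By (6) and (7), $h$ has a zero of multiplicity at least $m+1$ at $x_*$. Result 1 forces $|K|=m$. By (22), the multiplicity is exactly $m+1$ and there is no other positive zero. This is an $A_{m+1}$ singularity.

Finally, $\max K\ge x_*$, and $x_*$ is at least the arbitrary starting value of $x$. So infinitely many sets $K$ arise. ∎

The smallest exponent attained at a singularity on Erdős–Rényi graphs is therefore

$$\beta_{\min}=\begin{cases}1/(m+1)&\text{$m$ thresholds, all at least 2,}\\[2pt] 1/5&\text{three arbitrary thresholds.}\end{cases} \tag{23}$$

In particular, every exponent $1/\ell$ with $\ell\ge5$ occurs in HKC percolation, and these must be added to the list of [13].

## 6 Other network topologies

On a Bethe lattice, the order can exceed the parameter count by an arbitrarily large amount.

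**Result 7.** *Let $m\ge2$. On the Bethe lattice of degree $2m$, the mixture $\mathbf k=(1,3,\dots,2m-1)$ has an $A_{2m-1}$ singularity at*

$$r_1=\frac1{4m-3},\qquad r_3=\dots=r_{2m-1}=\frac4{4m-3},\qquad p_*=\frac{4m-3}{4m-2},\qquad Z_*=\frac12. \tag{24}$$

*On any Bethe lattice, a singularity of an $m$-ary mixture has order at most $2m-1$ if $r_1>0$, and at most $2m$ otherwise.*

Let the degree be $N+1$. For $N=2m-1$ and the values (24), the coefficient of $\binom NlZ^l(1-Z)^{N-l}$ in $p_*G(Z)$ is

$$p_*\sum_{k\le l+1}r_k=\frac{1+4\lfloor l/2\rfloor}{2N}=\frac lN+\frac{(-1)^l}{2N}.$$

Summing over $l$ gives

$$p_*G(Z)-Z=\frac{(1-2Z)^{2m-1}}{4m-2},$$

which proves the first statement.

For any $N$ and any mixture,

$$pG'(Z)-1=\sum_{a=0}^{N-1}(Npr_{a+2}-1)\binom{N-1}aZ^a(1-Z)^{N-1-a}.$$

This is not identically zero when $p<1$. Descartes' rule in the variable $Z/(1-Z)$ allows at most two zeros in $(0,1)$ for each threshold $k\ge2$. If $r_1>0$, this gives $\ell-1\le2(m-1)$. If $r_1=0$, then $Z=0$ is also a root of $pG-Z$, and Rolle's theorem gives $\ell\le2m$. ∎

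High orders do not depend on a special degree distribution. They can be produced near the continuous multicritical points of the kind studied in [6, 11, 13].

**Result 8.** *Let $\ell\ge2$. Suppose that $\langle q^{\ell+2}\rangle<\infty$ and that the branching ratio $\kappa=\langle q(q-1)\rangle/\langle q\rangle$ exceeds $\ell$. Then the mixture $\mathbf k=(2,3,\dots,\ell+1)$ has an $A_\ell$ singularity.*

Let $Q$ equal $q-1$ with probability $qP(q)/\langle q\rangle$, and let $B$ be binomial with parameters $Q$ and $Z$. Put $\varphi_a(Z)=\Pr(B>a)/Z$ and $\lambda_a=pr_{a+2}$. For $Z>0$, equation (1) reads

$$F(Z)\equiv\sum_{a=0}^{\ell-1}\lambda_a\varphi_a(Z)-1=0.$$

The $i$-th derivative of $\Pr(B>a\mid Q)$ is bounded by $(2Q)^i$. By the moment condition, each $\varphi_a$ therefore has $\ell$ continuous derivatives on $[0,1]$.

For $a\le\ell$, dominated convergence gives $\varphi_a\simeq C_aZ^a$ as $Z\to0$, with $C_a=\mathrm E\binom Q{a+1}$. This constant is positive because $\mathrm EQ=\kappa>\ell$. The Wronskian matrix of $\varphi_0,\dots,\varphi_{\ell-1}$ at $0$ is thus triangular and invertible. So for small $\varepsilon\ge0$ there are unique coefficients $\lambda_a(\varepsilon)$, continuous in $\varepsilon$, for which $F=F_\varepsilon$ and its first $\ell-1$ derivatives vanish at $Z=\varepsilon$.

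At $\varepsilon=0$ the solution is $\lambda_a=1/\kappa$. Indeed, since $\mathrm EB=\kappa Z$, this choice gives

$$F_0(Z)=-\frac{\mathrm E\max(B-\ell,0)}{\kappa Z}\simeq-\frac{C_\ell}{\kappa}Z^\ell,$$

where dominated convergence applies because $\max(B-\ell,0)\le\binom B{\ell+1}$. Hence, for some $\delta>0$, we have $F_0^{(\ell)}<0$ on $[0,\delta]$ and $F_0<0$ on $[\delta,1]$.

Both inequalities persist for $F_\varepsilon$ when $\varepsilon>0$ is small. By Taylor's theorem, $\varepsilon$ is then the largest root of $F_\varepsilon$ and has multiplicity exactly $\ell$. The $\lambda_a(\varepsilon)$ are positive, and their sum $p$ is close to $\ell/\kappa<1$. ∎

## 7 Conclusions

We have related the singularities of HKC percolation on Erdős–Rényi graphs to quadrature rules for the Poisson distribution. With $m$ thresholds $k\ge2$, the highest singularity is exactly $A_{m+1}$, so the swallowtail of [10] is the case $m=3$ of an infinite sequence. Nodes of threshold $1$ allow higher orders: the ternary mixtures (17) reach $A_5$, and $m$ thresholds reach $A_{2m-1}$ on a Bethe lattice. We have not determined the highest order on Erdős–Rényi graphs for $m\ge4$ thresholds when one of them is $1$.

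At an $A_\ell$ singularity the response $dM/dp$ diverges as $(p-p_*)^{-1+1/\ell}$, so a network with more node types can be more sensitive to small changes in damage. Since facilitated spin models obey the same self-consistency equation, the closed-form points (19) and (24) also offer simple settings in which to study glassy relaxation beyond the swallowtail.
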